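\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.25in]{geometry}
\usepackage[round]{natbib}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\LB}{\mathrm{LB}}
\newcommand{\cro}{\mathrm{cr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{fact}{Fact}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{A $4/3$ Bound for One-sided Crossing Minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In one-sided crossing minimization, one side of a bipartite graph is placed on a line in a given order, and the other side is to be ordered on a parallel line with as few edge crossings as possible. The standard lower bound lets every pair of free vertices take its better order. We prove that the optimum is at most $4/3$ times this lower bound, improving the constant $1.4664$ obtained by Nagamochi in 2005. The result holds with arbitrary edge weights, and a single random order achieves it in expectation for every pair. The order sorts infinite words of neighbours lexicographically, which removes all loss caused by small degrees and common neighbours. We also raise the lower bound on the worst-case ratio from $13/11$ to $81/67$, and show that no guarantee valid for every pair can be smaller than $298/235$.

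\smallskip
\noindent\textbf{MSC classification 2020}: 05C62; 68R10; 68W20; 60E15
\end{abstract}

\section{Introduction}

Consider a bipartite graph with a set $V$ of \emph{free} vertices and a set $[n]=\{1,\dots,n\}$ of \emph{fixed} vertices. The fixed vertices lie on a line in their natural order, the free vertices lie on a parallel line, and the edges are straight segments. Write $N_u\subseteq[n]$ for the neighbourhood of $u\in V$. If $u$ is placed before $v$, then the edges at $u$ and the edges at $v$ cross
$$c_{uv}=\#\{(i,j)\in N_u\times N_v: i>j\}$$
times. The one-sided crossing minimization (OSCM) problem is
\begin{align*}
\mbox{to minimize}\quad&\sum_{u\prec v}c_{uv}\\
\mbox{subject to}\quad&\prec\mbox{ is a linear order on }V.
\end{align*}
We denote the minimum by $\opt$. The problem is a basic step in the layered drawing method of \citet{STT81}, and it is NP-hard \citep{EW94}.

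\bigskip
\textbf{The pairwise lower bound.} Every pair of free vertices contributes either $c_{uv}$ or $c_{vu}$ crossings. Hence
$$\opt\ge\LB:=\sum_{\{u,v\}\subseteq V}\min\{c_{uv},c_{vu}\}.$$
In experiments this bound is very close to the optimum \citep{JM97}. Its worst case is described by the constant
$$\rho=\sup\frac{\opt}{\LB},$$
where the supremum is over all instances with $\LB>0$.

The median heuristic of \citet{EW94} gives $\rho\le3$. \citet{N05a} replaced the median by a random quantile and proved $\rho\le1.4664$. He also proved $\opt\le(1.2964+12/(\delta-4))\LB$ when all free vertices have degree at least $\delta\ge5$ \citep{N05b}, and he recorded an instance with ratio $13/11$. To our knowledge, $13/11\le\rho\le1.4664$ has remained the best estimate for general graphs. For graphs with edge weights, a $3$-approximation was given by \citet{CEKS09}.

The ratio exceeds $1$ when the preferred orders of the pairs form a cycle, as in the paradox of intransitive dice of \citet{ST59}. A suitable choice of such dice improves on $13/11$.

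\begin{example}\label{ex:intro}
Let $V=\{A,B,C\}$ and $n=23$. Each fixed vertex has one neighbour, and from left to right these neighbours are
$$BBB\ \ CCCCC\ \ AAAAAAA\ \ BBBBB\ \ CCC.$$
Then
$$(c_{AB},c_{BA})=(21,35),\qquad(c_{BC},c_{CB})=(25,39),\qquad(c_{CA},c_{AC})=(21,35),$$
so $\LB=67$. Every linear order violates at least one of $A\prec B$, $B\prec C$ and $C\prec A$, and each violation costs $14$. Therefore $\opt=81$, and $\rho\ge81/67$.
\end{example}

Our main result, Theorem \ref{thm:main}, is that $\opt\le\frac43\LB$ for every instance, with or without edge weights. Together with Example \ref{ex:intro}, it gives
$$1.2089<\frac{81}{67}\le\rho\le\frac43.$$
This removes more than half of the previous gap. We do not determine the exact value of $\rho$.

Section \ref{sec:framework} introduces edge weights and the stronger pairwise guarantee that we prove. Section \ref{sec:ex} gives examples, one of which shows that no pairwise guarantee can be smaller than $298/235$.

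Section \ref{sec:general} contains the main new step. As in \citet{N05a}, each free vertex receives a random key in $[0,1)$. We use the key to select an infinite sequence of neighbours instead of a single one, and we sort these sequences lexicographically. The analysis of a pair then becomes a question about monotone subsets of the unit square, with no error term depending on degrees or common neighbours.

Section \ref{sec:common} shows that one key shared by all vertices already gives the constant $1.361$. Section \ref{sec:two} reaches $4/3$ by letting the vertices choose independently between two nearby keys. This use of two keys is also due to \citet{N05a}; our distribution of the keys is explicit, and its analysis can be checked by hand. Section \ref{sec:concl} lists open questions, and Appendices \ref{app:general} and \ref{app:two} contain two deferred proofs. Table \ref{tab:summary} summarizes the bounds.

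\begin{table}[t]
\centering\renewcommand{\arraystretch}{1.4}\small
\begin{tabular}{c|c|c|c}
Quantity & Previous bound & This paper & Location\\\hline
$\rho$, upper bound & $1.4664$ & $4/3$ & Theorem \ref{thm:main}\\\hline
$\rho$, lower bound & $13/11\approx1.182$ & $81/67\approx1.209$ & Example \ref{ex:intro}\\\hline
pairwise constant $\rho^*$, with edge weights & -- & $298/235\le\rho^*\le4/3$ & Example \ref{ex:five}, Theorem \ref{thm:main}\\\hline
\end{tabular}
\caption{Bounds for arbitrary degrees. The constant $4/3$ is also smaller than the large-degree bound $1.2964+12/(\delta-4)$ whenever $5\le\delta\le328$.}
\label{tab:summary}
\end{table}

\section{Framework}\label{sec:framework}

An \emph{instance} consists of a finite set $V$ and weights $w(u,i)\ge0$ for $u\in V$ and $i\in[n]$. A crossing costs the product of the weights of its two edges, so that
$$c_{uv}=\sum_{i>j}w(u,i)\,w(v,j).$$
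The instance is \emph{unweighted} if all weights are $0$ or $1$. Isolated free vertices play no role, and we assume that $d_u:=\sum_iw(u,i)>0$ for all $u$. Let $\mu_u$ be the probability measure on $[n]$ with masses $w(u,i)/d_u$. If $X_u$ and $X_v$ are independent with laws $\mu_u$ and $\mu_v$, then
\begin{equation}\label{eq:dice}
c_{uv}=d_ud_v\,\p(X_u>X_v).
\end{equation}

For a linear order $\prec$ and distinct $u,v\in V$, let $\cro_{uv}(\prec)$ equal $c_{uv}$ if $u\prec v$, and $c_{vu}$ otherwise.

\begin{definition}
Let $\alpha\ge1$. A random linear order $\prec$ on $V$ is \emph{$\alpha$-good} if
$$\E[\cro_{uv}(\prec)]\le\alpha\min\{c_{uv},c_{vu}\}\qquad\mbox{for all distinct }u,v\in V.$$
The \emph{pairwise constant} $\rho^*$ is the infimum of all $\alpha$ for which every instance has an $\alpha$-good random order.
\end{definition}

Summing over all pairs shows that an instance with an $\alpha$-good random order satisfies $\opt\le\alpha\LB$. In particular, $\rho\le\rho^*$.

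Pairs with $c_{uv}=c_{vu}$ impose no condition. If $c_{uv}<c_{vu}$, we put
$$p_{uv}=\frac{c_{uv}}{c_{uv}+c_{vu}}\in[0,1/2).$$
Since $\E[\cro_{uv}(\prec)]=c_{uv}+(c_{vu}-c_{uv})\p(v\prec u)$, we have the following criterion.

\begin{fact}\label{fact:good}
A random order is $\alpha$-good if and only if
$$\p(v\prec u)\le(\alpha-1)\frac{p_{uv}}{1-2p_{uv}}\qquad\mbox{whenever }c_{uv}<c_{vu}.$$
\end{fact}

A subset $D$ of a square is \emph{monotone} if, together with a point $(x,y)$, it contains every point $(x',y')$ of the square with $x'\ge x$ and $y'\le y$. The boundary of such a set lies in the union of a nondecreasing curve and the sides of the square, so it has area zero. The closure of $D$ is therefore a monotone set of the same area. We write $|D|$ for the area of $D$, and $a_+=\max\{a,0\}$.

\section{Examples}\label{sec:ex}

The first example shows why common neighbours need care.

\begin{example}[Common neighbours]\label{ex:tie}
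Let $N_u=\{1\}$ and $N_v=\{1,2\}$. Then $c_{uv}=0$ and $c_{vu}=1$, so an $\alpha$-good order must have $u\prec v$ almost surely. Suppose that each free vertex selects one neighbour, and that the vertices are sorted by their selections. If $v$ selects $1$ with positive probability and ties are broken at random, then the order is not $\alpha$-good for any $\alpha$.
\end{example}

The second example uses the cyclic families of two-point distributions studied by \citet{U64}.

\begin{example}[A lower bound for the pairwise constant]\label{ex:five}
Let $V=\{0,1,2,3,4\}$, and divide the fixed line into a left part and a right part. The free vertex $u$ has $u$ private neighbours in the left part and $5-u$ private neighbours in the right part. Within each part, the fixed vertices appear in increasing order of their free neighbours. For $u<v$ we have $c_{uv}=(5-u)v$ and $c_{vu}=25-c_{uv}$. Thus
$$(c_{01},c_{12},c_{23},c_{34},c_{40})=(5,8,9,8,5).$$
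Every linear order reverses at least one of these five pairs. By Fact \ref{fact:good}, an $\alpha$-good random order can exist only if
$$1\le(\alpha-1)\Big(\frac5{15}+\frac89+\frac97+\frac89+\frac5{15}\Big)=(\alpha-1)\frac{235}{63}.$$
Hence $\rho^*\ge298/235>1.268$.
\end{example}

\section{General properties}\label{sec:general}

By Fact \ref{fact:good}, the condition on a pair depends only on the ratio of $c_{uv}$ to $c_{vu}$. By \eqref{eq:dice}, this ratio gives the odds in a game in which two dice are rolled until they show different values. We build these repeated rolls into the order.

\begin{definition}\label{def:word}
For $u\in V$, divide $[0,1)$ into consecutive half-open intervals of lengths $\mu_u(\{1\}),\dots,\mu_u(\{n\})$. The \emph{word} $W_u(x)\in[n]^{\mathbb N}$ of a key $x\in[0,1)$ is defined recursively. Its first letter is the index of the interval containing $x$. Its remaining letters form the word $W_u(x')$, where $x'$ is the image of $x$ under the increasing affine map from that interval onto $[0,1)$.

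Given keys $(\theta_u)_{u\in V}$, the \emph{word order} sorts $V$ by the lexicographic order of the words $W_u(\theta_u)$. Equal words are ordered arbitrarily.
\end{definition}

In an unweighted instance, $W_u(x)$ is obtained by writing $x$ in base $d_u$ and replacing each digit $j$ by the $(j+1)$-th neighbour of $u$. A vertex of degree one has a constant word. In Example \ref{ex:tie}, the word of $u$ is $111\cdots$, while the word of $v$ contains a $2$ for every nonzero key, so the pair is ordered correctly.

\begin{proposition}\label{prop:keys}
Let $P$ be a probability measure on $[0,1]^2$, and let $\alpha\ge1$. Suppose that
\begin{equation}\label{eq:profile}
P(D)\le(\alpha-1)\frac{|D|}{1-2|D|}\quad\mbox{for all closed monotone }D\subseteq[0,1]^2\mbox{ with }|D|<\frac12.
\end{equation}
If $(\theta_u)_{u\in V}$ are random keys in $[0,1)$ and $(\theta_u,\theta_v)$ has law $P$ for all distinct $u,v$, then the word order is $\alpha$-good.
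\end{proposition}

\begin{proof}
Fix $u,v$ with $c_{uv}<c_{vu}$, and let
$$D_{uv}=\{(x,y)\in[0,1)^2:W_u(x)\ge W_v(y)\}.$$
The maps $W_u$ and $W_v$ are nondecreasing for the lexicographic order, so $D_{uv}$ is monotone.

To compute its area, let $x$ and $y$ be independent and uniform. The letters of $W_u(x)$ and $W_v(y)$ are then all independent, with laws $\mu_u$ and $\mu_v$ respectively. At each position, the letter of the first word is larger with probability $c_{uv}/(d_ud_v)$ and smaller with probability $c_{vu}/(d_ud_v)>0$. The two words therefore differ almost surely. At the first position where they differ, the first word has the larger letter with probability $p_{uv}$. Hence
\begin{equation}\label{eq:area}
|D_{uv}|=p_{uv}.
\end{equation}
The event $v\prec u$ implies $(\theta_u,\theta_v)\in D_{uv}$. The conclusion follows from \eqref{eq:profile}, applied to the closure of $D_{uv}$, and Fact \ref{fact:good}.
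\end{proof}

Identity \eqref{eq:area} also shows that small degrees, common neighbours and edge weights have no effect on the pairwise constant, however the random order is constructed.

\begin{theorem}\label{thm:transfer}
Let $\alpha\ge1$ and $\delta\ge1$. Suppose that an $\alpha$-good random order exists for every unweighted instance whose neighbourhoods are pairwise disjoint and have size at least $\delta$. Then an $\alpha$-good random order exists for every instance.
\end{theorem}

The proof is in Appendix \ref{app:general}.

\section{A common key}\label{sec:common}

If all vertices use the same key, then $P$ is supported on the diagonal. The next lemma bounds how much of the diagonal a monotone set of a given area can cover.

\begin{lemma}\label{lem:diag}
Let $D\subseteq[0,L]^2$ be closed and monotone, and define $r\in[0,L]$ by
$$\frac{r^2}2=\int_{\{z:\,(z,z)\in D\}}\min\{z,L-z\}\dd z.$$
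Then $|D|\ge Lr-r^2/2$.
\end{lemma}

\begin{proof}
We may add the bottom and right sides of the square to $D$. Let $t$ and $s$ be the largest numbers in $[0,L/2]$ with $(t,t)\in D$ and $(L-s,L-s)\in D$. All $z$ with $(z,z)\in D$ lie in $[0,t]\cup[L-s,L]$. Hence $r^2\le t^2+s^2$, and in particular $r\le\sigma:=t+s$.

The set $D$ contains three disjoint sets:
\begin{enumerate}[(i)]
\item the union of the segments $\{z\}\times[0,z]$ with $z<t$ and $(z,z)\in D$;
\item the union of the segments $[z,L]\times\{z\}$ with $z>L-s$ and $(z,z)\in D$;
\item the set $U=([t,L]\times[0,t])\cup([L-s,L]\times[0,L-s])$.
\end{enumerate}
The first two have total area $r^2/2$, and
\begin{equation}\label{eq:U}
|U|=t(L-t)+s(L-s)-ts=\sigma(L-\sigma)+ts.
\end{equation}
If $\sigma\le L/2$, then $|U|\ge\sigma(L-\sigma)\ge r(L-r)$. Otherwise $0<\sigma-L/2\le\min\{t,s\}$, and so
$$|U|=\frac{L^2}4-\Big(\sigma-\frac L2\Big)^2+ts\ge\frac{L^2}4\ge r(L-r).$$
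In both cases $|D|\ge r^2/2+r(L-r)$, as claimed.
\end{proof}

Write $T(z)=\min\{z,1-z\}$, so that $4T$ is the triangular density on $[0,1]$.

\begin{proposition}\label{prop:common}
If all vertices share one key with density $4T$, then the word order is $\alpha$-good for $\alpha=10\sqrt5-21<1.361$.
\end{proposition}

\begin{proof}
Let $D$ be closed and monotone with $|D|<1/2$, and take $r$ as in Lemma \ref{lem:diag} with $L=1$. Then $P(D)=2r^2$. There is nothing to prove if $r=0$. If $r>0$, the lemma gives
$$P(D)\,\frac{1-2|D|}{|D|}\le\frac{4r(1-r)^2}{2-r}.$$
On $[0,1]$ the right-hand side is largest at $r=(3-\sqrt5)/2$, where it equals $10\sqrt5-22$. Now apply Proposition \ref{prop:keys}.
\end{proof}

\section{The two-key order}\label{sec:two}

The worst set in Proposition \ref{prop:common} reaches the diagonal along an interval and has no area above it. We improve the constant by moving some mass to two lines parallel to the diagonal. Throughout this section,
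$$b=0.1,\qquad L=1-b=0.9,\qquad h(z)=\big(\min\{z,L-z\}\big)_+\quad(z\in\mathbb R).$$
On $[0,1]$ we have $h(z)\le T(z)$ and $h(z-b)\le T(z)$. Thus the function
$$k(z)=4T(z)-2h(z)-2h(z-b)$$
is nonnegative on $[0,1]$. The integrals of $4h$ and $k$ are $L^2$ and $1-L^2$.

\begin{definition}\label{def:two}
The \emph{two-key order} is the word order for the following keys.
\begin{enumerate}[(i)]
\item With probability $L^2$, draw $z$ from the density $4h/L^2$. Each vertex then chooses its key from $\{z,z+b\}$ by an independent fair coin.
\item With probability $1-L^2$, draw $z$ from the density $k/(1-L^2)$. All vertices then use the key $z$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
For every instance, the two-key order is $4/3$-good. In particular, $\opt\le\frac43\LB$.
\end{theorem}

\subsection{The law of a pair of keys}

Let $P$ be the joint law of the keys of two distinct vertices. It is supported on three parallel lines, with the following densities with respect to $\mathrm{d}z$:
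\begin{equation}\label{eq:P}
\begin{aligned}
&h(z)&&\mbox{at }(z+b,z)\quad\mbox{(the \emph{lower line})},\\
&4T(z)-h(z)-h(z-b)&&\mbox{at }(z,z),\\
&h(z)&&\mbox{at }(z,z+b)\quad\mbox{(the \emph{upper line})}.
\end{aligned}
\end{equation}
Both marginals have density $4T$. The \emph{reflection} $(x,y)\mapsto(1-y,1-x)$ preserves $P$, area and monotonicity.

For $\lambda\in[1,3]$ and a Borel set $A\subseteq[0,1]^2$, define
$$G_\lambda(A)=P(A)-\lambda|A|,\qquad\kappa_\lambda=\frac\lambda2+\frac16-\sqrt{\frac\lambda3}.$$
For $0\le p<1/2$, the inequality of arithmetic and geometric means gives
$$\frac{p}{3(1-2p)}-\lambda p=\frac1{6(1-2p)}+\frac{\lambda(1-2p)}2-\frac16-\frac\lambda2\ge-\kappa_\lambda.$$
Consequently, for $|D|<1/2$,
\begin{equation}\label{eq:tangent}
G_\lambda(D)\le-\kappa_\lambda\quad\Longrightarrow\quad P(D)\le\frac{|D|}{3(1-2|D|)}.
\end{equation}
We will choose $\lambda$ according to the position of $D$. We then write $G_\lambda(D)$ as an integral over sections of $D$ and bound the integrand pointwise. Put
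$$J_\lambda(t)=\frac{3-\lambda}2\,t^2+\frac12\big(t-(\lambda+1)b\big)_+^2+\Big(t-\frac L2\Big)_+^2.$$
This function is convex and nondecreasing for $t\ge0$, and $J_\lambda(0)=0$.

\begin{lemma}\label{lem:columns}
Let $D$ be closed and monotone, let $0\le t\le1/2$, and put $A=D\cap\{x<t\}$.
\begin{enumerate}[(i)]
\item We have $G_3(A)\le\frac12(t-3b)_+^2$.
\item If $A\subseteq\{y\le t\}$, then $G_\lambda(A)\le J_\lambda(t)$ for all $\lambda\in[1,3]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $G_\lambda(A)=\int_0^t\gamma(x)\dd x$, where $\gamma(x)$ is the contribution of the vertical section of $D$ at $x$. An empty section contributes $0$. Suppose that the section is $[0,y]$, and note that $x-h(x)=(2x-L)_+$ for $0\le x\le1/2$. By \eqref{eq:P}, there are three possibilities.
\begin{itemize}
\item If $y<x$, the section can meet only the lower line, and it does so only if $y\ge x-b$. Its mass is then $h(x-b)\le y$. Hence $\gamma(x)\le0$.
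\item If $x\le y<x+b$, the mass is $4x-h(x)$. Hence $\gamma(x)\le(3-\lambda)x+(2x-L)_+$.
\item If $y\ge x+b$, the mass is $4x$. Hence $\gamma(x)\le(3-\lambda)x+(x-\lambda b)$.
\end{itemize}
For $\lambda=3$ and $x\le1/2$, all three bounds are at most $(x-3b)_+$, which proves (i). In (ii), the third possibility requires $x\le t-b$. Therefore
$$\gamma(x)\le(3-\lambda)x+(2x-L)_++(x-\lambda b)_+\mathbf 1_{\{x\le t-b\}},$$
and the integral of the right-hand side over $[0,t]$ is $J_\lambda(t)$.
\end{proof}

\subsection{Proof of the main theorem}

We need one elementary estimate for the functions
\begin{align*}
E_\lambda(t)&=\frac{3+\lambda}2\,t^2-(\lambda-b)t-\frac{b^2}2+\frac12\big(t-(\lambda+1)b\big)_+^2,\\
S_\lambda(t)&=(\lambda-1)(1-2t)+\frac12(L-3t)_+.
\end{align*}

\begin{lemma}\label{lem:table}
For every $t\in[2/15,1/2]$ there is $\lambda\in[1,3]$ such that
$$E_\lambda(t)+J_\lambda(s)-sS_\lambda(t)\le-\kappa_\lambda\qquad\mbox{for all }s\in[0,t].$$
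\end{lemma}

By convexity, Lemma \ref{lem:table} reduces to a check at the endpoints of six intervals. This is done in Appendix \ref{app:two}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:keys}, it suffices to show that
\begin{equation}\label{eq:goal}
P(D)\le\frac p{3(1-2p)}
\end{equation}
for every closed monotone set $D$ of area $p<1/2$. We may add the bottom and right sides of the square to $D$, so that $(0,0),(1,1)\in D$.

\medskip
\emph{Case 1: $(1/2,1/2)\in D$.} Let $a\le1/2$ be the smallest number with $(a,1-a)\in D$. The set $D$ has no point $(x,y)$ with $x<a$ and $y>1-a$, since it would then contain $(a',1-a')$ for $a'=\max\{x,1-y\}<a$. Thus $D$ is the disjoint union of
$$R=[a,1]\times[0,1-a],\qquad D\cap\{x<a\},\qquad D\cap\{y>1-a\}.$$
By Lemma \ref{lem:columns}(i) and the reflection, each of the last two sets contributes at most $(a-0.3)^2/2$ to $G_3(D)$.

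Put $\xi=a-0.45\le0.05$. By inclusion--exclusion,
$$P(R)=1-4a^2+P(x<a,\ y>1-a).$$
Only the upper line contributes to the last term. This term vanishes for $\xi\le0$, and it equals $\int_{L-a}^ah(z)\dd z=0.9\xi-\xi^2$ for $\xi>0$. Moreover,
$$1-4a^2-3(1-a)^2+(a-0.3)^2=-0.695-6\xi^2.$$
It follows that
$$G_3(D)\le-0.695+\max_{0\le\xi\le0.05}(0.9\xi-7\xi^2)=-0.6675<-\frac23=-\kappa_3,$$
and \eqref{eq:tangent} gives \eqref{eq:goal}.

\medskip
From now on, assume that $(1/2,1/2)\notin D$. Let $t$ and $s$ be the largest numbers in $[0,1/2]$ with $(t,t)\in D$ and $(1-s,1-s)\in D$. Both are smaller than $1/2$. After a reflection we may assume that $s\le t$. If $(x,y)\in D$ and $x\le y$, then $(z,z)\in D$ for all $z\in[x,y]$, so $[x,y]$ is disjoint from $(t,1-s)$. Hence
\begin{equation}\label{eq:above}
(x,y)\in D,\quad x\le y\qquad\Longrightarrow\qquad y\le t\ \mbox{ or }\ x\ge1-s.
\end{equation}

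\medskip
\emph{Case 2: $t\le2/15$.} By \eqref{eq:above}, the part of $D$ on or above the diagonal has mass at most
$$P(y\le t)+P(x\ge1-s)=2(t^2+s^2).$$
On the other hand, $D$ contains the rectangles $[t,1]\times[0,t]$ and $[1-s,1]\times[0,1-s]$. As in \eqref{eq:U},
$$p\ge t+s-t^2-s^2-ts\ge\Big(\frac{15}2-\frac32\Big)(t^2+s^2)=6(t^2+s^2).$$
So this part of $D$ has mass at most $p/3$.

Write the mass of $D$ on the lower line as $r^2/2$. The lower line is the diagonal of the square $[b,1]\times[0,L]$. Lemma \ref{lem:diag}, applied in this square, gives $0\le r\le L$ and $p\ge p_0:=Lr-r^2/2$. Since $4L^2>3$,
$$(2L-r)^2-3(1-2p_0)=4L^2-3+2r(L-r)\ge0.$$
Therefore
$$\frac{r^2}2\le\frac{r^2(2L-r)^2}{6(1-2p_0)}=\frac{2p_0^2}{3(1-2p_0)}\le\frac{2p^2}{3(1-2p)}.$$
Adding $p/3$ to the last expression gives exactly the right-hand side of \eqref{eq:goal}.

\medskip
\emph{Case 3: $t>2/15$.} Choose $\lambda$ as in Lemma \ref{lem:table}, and put
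$$A=D\cap\{x<t\},\quad R=[t,1]\times[0,t],\quad M=D\cap\{t<y\le1-s\},\quad A'=D\cap\{y>1-s\}.$$
By \eqref{eq:above}, we have $A\subseteq\{y\le t\}$ and $A'\subseteq\{x\ge1-s\}$. In particular, the four sets partition $D$. Lemma \ref{lem:columns}(ii) and the reflection give
$$G_\lambda(A)\le J_\lambda(t),\qquad G_\lambda(A')\le J_\lambda(s).$$
Apart from its corner $(t,t)$, the rectangle $R$ meets only the lower line. Since $b<t<1/2$,
$$P(R)=\int_{t-b}^th(z)\dd z=bt-\frac{b^2}2-\Big(t-\frac L2\Big)_+^2.$$
Together with $|R|=t(1-t)$, this yields
$$G_\lambda(A)+G_\lambda(R)\le E_\lambda(t).$$

It remains to bound $G_\lambda(M)$, and we use horizontal sections. For $t<y<1-s$, the section of $D$ at height $y$ has some length $\ell\ge s$. By \eqref{eq:above}, it can meet only the lower line. Its mass $m$ is therefore $0$ or $h(y)$, and $m>0$ requires $\ell\ge L-y$. In either case $m\le\ell$, so
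$$m-\lambda\ell\le-(\lambda-1)s.$$
If in addition $y\le(L-t)/2$, then $m\le\ell-s$. This is clear when $m=0$, and otherwise $m\le y\le L-y-t\le\ell-s$. For these $y$ we thus have the stronger bound
$$m-\lambda\ell\le-(\lambda-1)s-s.$$
Integrating over $y$ and using $s\le t$, we obtain
$$G_\lambda(M)\le-(\lambda-1)s(1-s-t)-\frac s2(L-3t)_+\le-sS_\lambda(t).$$
Altogether,
$$G_\lambda(D)\le E_\lambda(t)+J_\lambda(s)-sS_\lambda(t)\le-\kappa_\lambda.$$
By \eqref{eq:tangent}, this proves \eqref{eq:goal} in the last case.
\end{proof}

\begin{remark}
The guarantee holds for each pair, so it is preserved when the pairs are reweighted. For any numbers $\omega_{uv}=\omega_{vu}\ge0$, some linear order satisfies
$$\sum_{u\prec v}\omega_{uv}c_{uv}\le\frac43\sum_{\{u,v\}\subseteq V}\omega_{uv}\min\{c_{uv},c_{vu}\}.$$
\end{remark}

\begin{remark}
In an unweighted instance, only short prefixes of the words are needed. Vertices with the same neighbourhood can be compared by their keys. Otherwise some letter belongs to only one of the two neighbourhoods, say to $N_u$. The key of $u$ has density at most $2$, so this letter is absent from the first $j$ positions of its word with probability at most $2(1-1/d_u)^j$. A comparison therefore reads $O(d_u+d_v)$ letters in expectation.
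\end{remark}

\section{Conclusion}\label{sec:concl}

We have shown that $81/67\le\rho\le4/3$ and $298/235\le\rho^*\le4/3$. Sorting words reduces the upper bounds to the single inequality \eqref{eq:profile}, in which the graph no longer appears. Several questions remain open.

\begin{enumerate}[(i)]
\item The exact value of $\rho$ is unknown. By Example \ref{ex:five}, a proof of $\rho<298/235$ would have to balance different pairs against each other.

\item The keys in Definition \ref{def:two} were chosen to keep the proof short, and we do not expect them to be optimal. By Theorem \ref{thm:transfer}, any pairwise guarantee for large degrees extends to all instances. In particular, a pairwise form of the large-degree theorem of \citet{N05b} would give $\rho^*\le1.2964$. That theorem is quoted above only for the total number of crossings, and we do not claim this consequence here.

\item We do not know whether $\rho<\rho^*$, or whether $\rho^*$ is determined by single cycles such as the one in Example \ref{ex:five}.
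\end{enumerate}

\appendix

\begin{center}
\LARGE\bf Appendices
\end{center}

\section{Omitted proof from Section \ref{sec:general}}\label{app:general}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
Fix an instance and an integer $N\ge\delta$. We construct an unweighted instance with the same free vertices. Give each $u\in V$ a set of $N$ private neighbours, labelled by the words $W_u(j/N)$ for $0\le j<N$. Order all the new fixed vertices lexicographically by their labels, breaking ties arbitrarily. The crossing numbers $c^N_{uv}$ of the new instance satisfy $c^N_{uv}+c^N_{vu}=N^2$.

Suppose that $c_{uv}<c_{vu}$. The number $c^N_{uv}$ lies between the numbers of grid points $(i/N,j/N)$ in the two sets
$$\{(x,y):W_u(x)>W_v(y)\}\qquad\mbox{and}\qquad\{(x,y):W_u(x)\ge W_v(y)\}.$$
Both sets are monotone, so their boundaries have area zero. By the proof of \eqref{eq:area}, both have area $p_{uv}$. Hence $p^N_{uv}:=c^N_{uv}/N^2\to p_{uv}<1/2$ as $N\to\infty$.

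Let $\prec_N$ be an $\alpha$-good random order for the new instance. For all large $N$, Fact \ref{fact:good} gives
$$\p(v\prec_Nu)\le(\alpha-1)\frac{p^N_{uv}}{1-2p^N_{uv}}.$$
There are finitely many linear orders on $V$, so the laws of $\prec_N$ converge along a subsequence. The limit satisfies the condition of Fact \ref{fact:good} for the original instance.
\end{proof}

\section{Omitted proof from Section \ref{sec:two}}\label{app:two}

\begin{proof}[Proof of Lemma \ref{lem:table}]
For $t\le0.38$, choose $\lambda$ from a row of Table \ref{tab:check} with $t\in[t_1,t_2]$. Since $E_\lambda$ is convex, the table gives
$$E_\lambda(t)\le\max\{E_\lambda(t_1),E_\lambda(t_2)\}\le-\kappa_\lambda.$$
The function $J_\lambda$ is convex with $J_\lambda(0)=0$, and $S_\lambda$ is nonincreasing. For $0\le s\le t$, the last two columns therefore give
$$J_\lambda(s)\le s\,\frac{J_\lambda(t_2)}{t_2}\le sS_\lambda(t_2)\le sS_\lambda(t).$$
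These two estimates prove the lemma for $t\le0.38$.

\begin{table}[h]
\centering\renewcommand{\arraystretch}{1.3}\small
\begin{tabular}{c|c|c|c|c|c|c}
$\lambda$ & $[t_1,t_2]$ & $\kappa_\lambda\le$ & $E_\lambda(t_1)\le$ & $E_\lambda(t_2)\le$ & $J_\lambda(t_2)/t_2\le$ & $S_\lambda(t_2)=$\\\hline
$1$ & $[2/15,\,0.18]$ & $0.08932$ & $-0.08944$ & $-0.1022$ & $0.180$ & $0.180$\\
$1.2$ & $[0.18,\,0.22]$ & $0.1343$ & $-0.1349$ & $-0.1453$ & $0.198$ & $0.232$\\
$1.4$ & $[0.22,\,0.27]$ & $0.1836$ & $-0.1845$ & $-0.1951$ & $0.218$ & $0.229$\\
$1.7$ & $[0.27,\,0.32]$ & $0.2639$ & $-0.2656$ & $-0.2751$ & $0.212$ & $0.252$\\
$2$ & $[0.32,\,0.38]$ & $0.3502$ & $-0.3568$ & $-0.3628$ & $0.199$ & $0.240$\\\hline
\end{tabular}
\caption{Endpoint values for Lemma \ref{lem:table}. The last column is exact, and the other computed entries are exact or rounded upwards.}
\label{tab:check}
\end{table}

For $0.38\le t\le1/2$, take $\lambda=3$. Since $S_3(t)\ge0$ and $J_3$ is nondecreasing, it suffices to show that $E_3(t)+J_3(t)\le-2/3$. The function
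$$E_3(t)+J_3(t)=3t^2-2.9t-0.005+(t-0.4)_+^2+(t-0.45)_+^2$$
is convex. It equals $-0.6738$ at $t=0.38$ and $-0.6925$ at $t=1/2$, and both values are smaller than $-2/3$.
\end{proof}

\end{document}
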